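# A SHORT PROOF OF THE STRUCTURE THEOREM FOR SUPERSTABLE HOMOGENEOUS MODELS

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyttinen and Shelah proved that in a superstable homogeneous structure with ndop, every $s$-saturated model is $s$-primary over each of its $s$-decompositions. We give a short proof of this theorem from the definitions. It uses no regular types, $c$-types, Lascar strong types or stationary pairs, and it needs only one lemma on orthogonality.

## 1. Basic definitions and splitting

Our aim is the structure theorem of Hyttinen and Shelah, [HS1] Theorem 5.13, which is Theorem 4.6 below. Their proof rests on Lascar strong types, the stability spectrum, independence over arbitrary sets, stationary pairs and the existence of $c$-types. The sequel [HS2] refers back to that proof. Grossberg and Lessmann [GL] prove an axiomatic decomposition theorem. To apply it, one must first establish the independence calculus and the existence and orthogonality properties of regular types.

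The new step here is Lemma 3.2. It moves parameters down into a submodel, and it needs no regularity or minimality assumption on the type. With it, the theorem is proved by following a single type over $\emptyset$ along a chain of models. Independence has to be developed only over $s$-saturated models, where its properties follow from one lemma on averages.

We prove everything we use, so the references serve only as attributions. The arguments of this chapter go back to [Sh1] and [Sh2].

We keep the setting of [HS1]. The structure $\mathbf M$ has strongly inaccessible cardinality. *Sets* and *models* are subsets and elementary submodels of $\mathbf M$ of power $<|\mathbf M|$. We assume that $\mathbf M$ is homogeneous, so every elementary map between sets extends to an automorphism. The group of automorphisms fixing $A$ pointwise is $Aut(A)$.

The letters $a,b,\dots$ denote finite sequences, and $a\in A$ means that all terms of $a$ lie in $A$. We write $S(A)$ for the set of types $\mathrm{tp}(a,A)$ with $a\in\mathbf M$. We write $a\equiv_A b$ for $\mathrm{tp}(a,A)=\mathrm{tp}(b,A)$, omitting $A$ when it is empty.

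A type $p$ over $B$ *splits* over $A$ if $\phi(x,b),\neg\phi(x,c)\in p$ for some $\phi$ and some $b,c\in B$ with $b\equiv_A c$. It *splits strongly* over $A$ if such $b,c$ can be found in one infinite set indiscernible over $A$. Non-splitting of either kind persists when $A$ is enlarged.

We make two standing assumptions.

* $\mathbf M$ is *stable*: for some infinite $\lambda<|\mathbf M|$, $|A|\le\lambda$ implies $|S(A)|\le\lambda$. From now on $\lambda=\lambda(\mathbf M)$ is the least such cardinal.
* $\mathbf M$ is *superstable*: there are no $a$ and $b_i,c_i$, $i<\omega$, such that for every $i$, $ab_i\not\equiv ac_i$ and $b_i,c_i$ lie in an infinite set indiscernible over $\bigcup_{j<i}b_jc_j$.

A set is *small* if its power is $<\lambda$. The cardinal $\lambda$ may be $\omega$ or singular. A model is *$s$-saturated* if it realizes all of $S(Z)$ for each of its small subsets $Z$. By the Tarski–Vaught test, any set that has this property for 1-types is an $s$-saturated model. Closing under realizations shows that every set lies in an $s$-saturated model.

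**1.1 Lemma.** *Let $\Gamma$ be a set of formulas over $A$ in fewer than $|\mathbf M|$ variables. Assume that each restriction of $\Gamma$ to finitely many variables and a finite $B\subseteq A$ belongs to $S(B)$. Then $\Gamma$ is realized in $\mathbf M$.*

**Proof.** By homogeneity we may treat the elements of $A$ as further variables, so let $A=\emptyset$. We use induction on the number $\xi$ of variables. The finite case is the assumption. For infinite $\xi$, list the variables in order type $\xi$. The restriction of $\Gamma$ to each proper initial segment is realized. By homogeneity, any realization of one segment extends to the next. So the values can be chosen one at a time. $\square$

**1.2 Lemma.**

*(i) For each $p\in S(A)$ there is a finite subset of $A$ over which $p$ does not split strongly.*

*(ii) For each $p\in S(A)$ there is a small subset of $A$ over which $p$ does not split.*

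*(iii) If $Z\subseteq A$ is small and $p\in S(Z)$, then $p$ extends to some $q\in S(Z')$, with $Z'\subseteq A$ small, that has only one extension in $S(A)$.*

*(iv) An infinite sequence that is order-indiscernible over $A$ is either constant or an indiscernible set over $A$.*

**Proof.** (i): Otherwise we can choose $b_i,c_i\in A$, $i<\omega$, witnessing strong splitting over $\bigcup_{j<i}b_jc_j$. This contradicts superstability.

For (ii) and (iii), let $\mu$ be least with $2^\mu>\lambda$. Then $\mu\le\lambda$ and $2^{<\mu}\le\lambda$.

(ii): Assume that this fails for $p=\mathrm{tp}(a,A)$. For $i<\mu$ choose $b_i,c_i\in A$ and $g_i\in Aut(Z_i)$, where $Z_i=\bigcup_{j<i}b_jc_j$, so that $g_i(c_i)=b_i$ and $ab_i\not\equiv ac_i$. We define automorphisms $h_\eta$, $\eta\in2^{\le\mu}$, such that $h_\eta$ agrees with $h_{\eta\restriction i}$ on $Z_i$. Let $h_\emptyset$ be the identity. For $\eta$ of length $i$, put $h_{\eta0}=h_\eta$ and $h_{\eta1}=h_\eta\circ g_i$. At limits use homogeneity.

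If $\eta,\nu\in2^\mu$ extend $\rho0$ and $\rho1$, where $\rho$ has length $i$, then $h_\eta(b_i)=h_\rho(b_i)=h_\nu(c_i)$. Hence $h_\eta(a)$ and $h_\nu(a)$ have different types over $h_\rho(b_i)$. This gives $2^\mu$ types over a set of power $\le\lambda$, a contradiction.

(iii): Assume that this fails. We define $p_\eta\in S(Z_\eta)$, $\eta\in2^{\le\mu}$, starting from $p$ and taking unions at limits by Lemma 1.1. If $\eta$ has length $<\mu$, then $Z_\eta$ is small, so $p_\eta$ has two extensions in $S(A)$. They differ on some $b\in A$. Let $p_{\eta0},p_{\eta1}$ be their restrictions to $Z_\eta\cup b$. The branches again give $2^\mu$ types over a set of power $\le\lambda$.

(iv): We may take $A$ finite. Let $J$ be the order consisting of $\lambda^+$, then a point $*$, then $\lambda^+$ reversed. By Lemma 1.1 there is $(b_j)_{j\in J}$ whose increasing tuples have the same types over $A$ as those of the given sequence. By (ii), there is a small $K\subseteq J-\{*\}$ such that $\mathrm{tp}(b_*,A\cup\bigcup_{j\ne*}b_j)$ does not split over $A\cup\bigcup_{j\in K}b_j$.

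Some interval around $*$, infinite on both sides, misses $K$. In it take $\bar u<k<*<l<\bar v$, where $\bar u,\bar v$ are increasing tuples of any finite lengths. By non-splitting,
$$b_{\bar u}\,b_*\,b_k\,b_{\bar v}\ \equiv_A\ b_{\bar u}\,b_*\,b_l\,b_{\bar v}.$$
So the type of an increasing tuple is preserved by adjacent transpositions, and hence by all permutations. $\square$

**1.3 Definition.**

(i) A *global type* is a set $\mathbf p$ of formulas over $\mathbf M$ such that $\mathbf p\restriction B\in S(B)$ for every set $B$. It is *$Z$-invariant* if it does not split over $Z$, that is, if $Aut(Z)$ fixes it.

(ii) If $\mathbf p$ is $Z$-invariant, then $(a_i)_{i<\alpha}$ is a *Morley sequence of $\mathbf p$ over $Z$* if each $a_i$ realizes $\mathbf p\restriction(Z\cup\bigcup_{j<i}a_j)$.

If two increasing tuples from a Morley sequence have the same type over $Z$, then by invariance this remains true when a later term is appended to each. So Morley sequences are order-indiscernible over $Z$, and Lemma 1.2 (iv) applies to the infinite ones.

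**1.4 Lemma.** *Let $(a_i)_{i<\alpha}$ be a Morley sequence of $\mathbf p$ over $Z$. For every $d$, all but finitely many $a_i$ realize $\mathbf p\restriction d$.*

**Proof.** Append $\omega$ new terms, each realizing $\mathbf p$ over $Z$, $d$ and all earlier terms. If the resulting Morley sequence is constant, we are done. Otherwise it is an infinite indiscernible set $I$. By Lemma 1.2 (i), there is a finite $I_0\subseteq I$ such that $\mathrm{tp}(d,\bigcup I)$ does not split strongly over $\bigcup I_0$. Since $I-I_0$ is indiscernible over $\bigcup I_0$, all its members have the same type over $d$. One of them is a new term, so this type is $\mathbf p\restriction d$. $\square$

## 2. Independence

Here we describe the independence relation of [HS1] over $s$-saturated models. The conclusions are known, see [Hy] and [HS1] Chapters 3 and 5. The proofs are short because they use condition (ii) of Lemma 2.3. This is the coheir condition of [LP] with small sets in place of formulas, as in [BG]. The counting in its proof is like that in [HS2] Lemma 0.2.

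**2.1 Definition.** ([HS1]) The relation $a\downarrow_AB$ holds if there is a finite $C\subseteq A$ such that, for every $D\supseteq A\cup B$, some extension of $\mathrm{tp}(a,A\cup B)$ in $S(D)$ does not split strongly over $C$. For a set $E$, $E\downarrow_AB$ means that $a\downarrow_AB$ for all $a\in E$.

Since $D$ may be enlarged, it makes no difference here whether the indiscernible sets that witness strong splitting are required to lie in $D$.

**2.2 Lemma.** *Let $\mathcal A$ be $s$-saturated and $p=\mathrm{tp}(a,\mathcal A)$.*

*(i) There is a unique global type $\bar p\supseteq p$ that is invariant over a small subset of $\mathcal A$.*

*(ii) For every $B$, the following conditions are equivalent:*

*(a) $a\downarrow_{\mathcal A}B$,*

*(b) there is a finite subset of $\mathcal A$ over which $\mathrm{tp}(a,\mathcal A\cup B)$ does not split strongly,*

*(c) $a$ realizes $\bar p\restriction(\mathcal A\cup B)$.*

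**Proof.** (i): Take a small $Z\subseteq\mathcal A$ over which $p$ does not split. Given $b$, choose $b'\in\mathcal A$ with $b'\equiv_Zb$, and put $\phi(x,b)\in\bar p$ iff $\phi(x,b')\in p$. The choice of $b'$ does not matter. If $h\in Aut(Z)$ sends $b'$ to $b$, then $h(a)$ realizes $\bar p\restriction b$. So $\bar p$ is a global type by Lemma 1.1, and it is $Z$-invariant. Uniqueness holds because $\mathcal A$ realizes every type over the union of two small subsets.

(ii): Take a finite $C\subseteq\mathcal A$ over which $p$ does not split strongly. Then $\bar p$ does not split strongly over $C$ either, since a witnessing pair could be moved into $\mathcal A$ by $Aut(Z\cup C)$. So (c) implies (a). Trivially (a) implies (b).

Assume (b), and enlarge $C$ so that it also witnesses (b). Let $b\in\mathcal A\cup B$ and $q=\mathrm{tp}(b,\mathcal A)$. Choose a small $Y$, $C\subseteq Y\subseteq\mathcal A$, over which $\bar q$ is invariant, and let $b'\in\mathcal A$ realize $q\restriction Y$. Then $b',b$ begin an infinite Morley sequence of $\bar q$ over $Y$. So they are equal or lie in an infinite set indiscernible over $C$. Therefore
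$$\models\phi(a,b)\iff\phi(x,b')\in p\iff\phi(x,b)\in\bar p,$$
which is (c). $\square$

We keep the notation $\bar p$. By (c), the relation $A\downarrow_{\mathcal A}B$ is monotone and has finite character in $B$, and it holds when $B\subseteq\mathcal A$.

**2.3 Lemma.** *For $s$-saturated $\mathcal A$, the following conditions are equivalent:*

*(i) $A\downarrow_{\mathcal A}B$,*

*(ii) for all $a\in A$ and all small $Y\subseteq\mathcal A\cup B$, $\mathrm{tp}(a,Y)$ is realized in $\mathcal A$,*

*(iii) $B\downarrow_{\mathcal A}A$.*

**Proof.** (i)$\Rightarrow$(ii): Let $p=\mathrm{tp}(a,\mathcal A)$, so that $\mathrm{tp}(a,Y)=\bar p\restriction Y$. By saturation, $\mathcal A$ contains a Morley sequence $(a_i)_{i<\lambda}$ of $\bar p$ over a small subset of $\mathcal A$. By Lemma 1.4, for each finite $Y_0\subseteq Y$ only finitely many $a_i$ fail to realize $\bar p\restriction Y_0$. Fewer than $\lambda$ indices are excluded altogether, so some $a_i$ realizes $\bar p\restriction Y$.

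(ii)$\Rightarrow$(iii): Let $b\in B$ and $q=\mathrm{tp}(b,\mathcal A)$, and let $\bar q$ be invariant over a small $Z\subseteq\mathcal A$. Given $a\in A$ and $c\in\mathcal A$, choose $a'\in\mathcal A$ with $a'\equiv_{Z\cup bc}a$. Then
$$\models\phi(b,a,c)\iff\phi(x,a',c)\in q\iff\phi(x,a,c)\in\bar q.$$
So $b\downarrow_{\mathcal A}A$.

Exchanging $A$ and $B$ gives (iii)$\Rightarrow$(i). $\square$

From now on we use this symmetry freely.

**2.4 Corollary.**

*(i) Let $\mathcal A$ and $\mathcal B\subseteq\mathcal A\cup B$ be $s$-saturated. If $B\downarrow_{\mathcal A}D$ and $C\downarrow_{\mathcal B}\mathcal A\cup B\cup D$, then $B\cup C\downarrow_{\mathcal A}D$.*

*(ii) The union $\mathcal B$ of an increasing chain of $s$-saturated models $\mathcal B_i$ is $s$-saturated.*

**Proof.** (i): Let $b\in B$, $c\in C$, and let $Y\subseteq\mathcal A\cup D$ be small. By Lemma 2.3 there is $c'\in\mathcal B$ with $bc'\equiv_Ybc$. By symmetry $\mathcal A\cup B\downarrow_{\mathcal A}D$, so $\mathrm{tp}(bc',Y)$ is realized in $\mathcal A$. Now apply Lemma 2.3 again.

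(ii): Let $a$ be arbitrary. By Lemmas 1.2 (i) and 2.2 (ii), $a\downarrow_{\mathcal B_i}\mathcal B$ for some $i$. By Lemma 2.3, $\mathcal B_i$ realizes $\mathrm{tp}(a,Y)$ for every small $Y\subseteq\mathcal B$. $\square$

**2.5 Definition.** ([Sh2]) Let $A$ be a set, let $b_i$, $i<\gamma$, be elements, and put $A_i=A\cup\{b_j\mid j<i\}$. We call $(b_i,Z_i)_{i<\gamma}$ an *$s$-construction of $A_\gamma$ over $A$* if each $Z_i$ is a small subset of $A_i$ and $b\equiv_{Z_i}b_i$ implies $b\equiv_{A_i}b_i$. An $s$-saturated model that has an $s$-construction over $A$ is *$s$-primary over $A$*.

**2.6 Lemma.** *Let $\mathcal A$ be $s$-saturated.*

*(i) If $A\subseteq\mathcal A$, then $\mathcal A$ contains an $s$-primary model over $A$.*

*(ii) Assume $\mathcal A\subseteq A$ and $C\downarrow_{\mathcal A}A$, and let $\sigma$ be an $s$-construction of $B$ over $A$. Then $C\downarrow_{\mathcal A}B$, and $\sigma$ is also an $s$-construction of $B\cup C$ over $A\cup C$.*

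**Proof.** (i): Extend an $s$-construction over $A$ by new elements of $\mathcal A$ as long as possible, and let $B$ be the set obtained. Given a 1-type $p\in S(Z)$ with $Z\subseteq B$ small, apply Lemma 1.2 (iii) to $p$ and $B$ to get $q$. Some element of $\mathcal A$ realizes $q$. It could be appended to the construction, so it already lies in $B$. Thus $B$ is $s$-saturated.

(ii): Use the notation of Definition 2.5. We prove $C\downarrow_{\mathcal A}A_i$ by induction on $i$. Limit steps follow from finite character.

Assume $C\downarrow_{\mathcal A}A_i$. Let $c\in C$, and let $Z$ be small with $Z_i\subseteq Z\subseteq A_i$. By Lemma 2.3 there is $h\in Aut(Z)$ with $h(c)\in\mathcal A$. If $b\equiv_{Z_i}b_i$, then $h(b)\equiv_{A_i}b_i$, and so
$$bc\ \equiv_Z\ h(b)h(c)\ \equiv_Z\ b_i\,h(c).$$
Taking $b=b_i$, we see that $h(c)$ realizes $\mathrm{tp}(c,Z\cup b_i)$. Hence $C\downarrow_{\mathcal A}A_{i+1}$. Also, the right-hand side does not depend on $b$. Hence $b\equiv_{Z_i}b_i$ implies $b\equiv_{A_i\cup C}b_i$, which is the second assertion. $\square$

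## 3. Orthogonality

This chapter contains the one fact about orthogonality that we need. Its closest predecessors are the existence of $c$-types, [HS1] Lemma 5.11, and the first-order results of [SB] on realizing regular types. Approximating a tuple by a sequence of its conjugates is a classical device, which [HS1] also uses. Here we show that the type is independent of all the conjugates at once, so that averaging finishes the proof.

**3.1 Definition.** ([HS1]) Let $\mathcal C\subseteq\mathcal B$. A type $p\in S(\mathcal B)$ is *orthogonal to $\mathcal C$* if for every $a$-saturated model $X\supseteq\mathcal B$, every $b$ realizing $p$ and every $d$,
$$b\downarrow_{\mathcal B}X\ \text{ and }\ d\downarrow_{\mathcal C}X\quad\text{imply}\quad b\downarrow_Xd.$$

Here $X$ is $a$-saturated if, for each finite $A\subseteq X$, it meets every class of every $Aut(A)$-invariant equivalence relation on $\mathbf M^n$ with fewer than $|\mathbf M|$ classes. We never use this property, since we verify the implication for all sets $X\supseteq\mathcal B$.

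**3.2 Lemma.** *Let $\mathcal C\subseteq\mathcal B'\subseteq\mathcal B\subseteq\mathcal A$ be $s$-saturated. Let $a$ be an element of $\mathcal A$ such that $a\downarrow_{\mathcal B'}\mathcal B$ and $\mathrm{tp}(a,\mathcal B')$ is not orthogonal to $\mathcal C$. Then for every $e\in\mathcal B'$ there are $a'\in\mathcal A-\mathcal B$ and $e'\in\mathcal C$ with $a'e'\equiv ae$.*

**Proof.** Call an element $a'\in\mathbf M$ a *copy* if $a'e'\equiv ae$ for some $e'\in\mathcal C$. Suppose that the conclusion fails, so that every copy in $\mathcal A$ lies in $\mathcal B$. We show that $p=\mathrm{tp}(a,\mathcal B')$ is orthogonal to $\mathcal C$. So let $X\supseteq\mathcal B'$, let $b$ realize $\bar p\restriction X$, and let $d\downarrow_{\mathcal C}X$.

**Claim 1.** If $R$ is a finite set of copies, then $b\downarrow_{\mathcal B'}X\cup R$.

**Proof.** Let $r$ enumerate $R$ and let $c\in X$. Choose a small $Z\subseteq\mathcal B'$ such that $\bar p$ is $Z$-invariant and $Z$ contains a witness $e'\in\mathcal C$ for each member of $R$. Choose $c'\in\mathcal B'$ with $c'\equiv_Zc$. By invariance, $ac'\equiv_Zbc$. Since $\mathcal A$ is $s$-saturated, there is $r'\in\mathcal A$ with
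$$ac'r'\equiv_Zbcr.$$
The terms of $r'$ are copies, so $r'\in\mathcal B$. Hence $a$ realizes $\bar p\restriction c'r'$. By invariance, $b$ realizes $\bar p\restriction cr$. $\square$ Claim 1.

**Claim 2.** If $c\in X$ begins with $e$ and $q=\mathrm{tp}(bc,\mathcal C)$, then $bc$ realizes $\bar q\restriction d$.

**Proof.** Let $\mathcal D$ be $s$-primary over $\mathcal C\cup d$. By Lemma 2.6 (ii), $X\downarrow_{\mathcal C}\mathcal D$. Let $\bar q$ be invariant over a small $Z\subseteq\mathcal C$. For $n<\omega$ choose $b_n\in\mathcal D$ and $c_n\in\mathcal C$ so that
$$b_nc_n\equiv_{Z_n\cup d}bc,\qquad\text{where } Z_n=Z\cup\bigcup_{i<n}b_ic_i.$$
This is possible because $Z_n\cup d$ is a small subset of $\mathcal D$: Lemma 2.3 gives $c_n$, and then the saturation of $\mathcal D$ gives $b_n$.

Since $be\equiv ae$, every $b_n$ is a copy. Put $R_n=\{b_i\mid i<n\}$. From $X\downarrow_{\mathcal C}R_n$, Claim 1 and Corollary 2.4 (i), we get $bc\downarrow_{\mathcal C}R_n$. So $bc$ realizes $\bar q\restriction Z_n$, and therefore so does $b_nc_n$. Thus $(b_nc_n)_{n<\omega}$ is a Morley sequence of $\bar q$ over $Z$. All its terms realize $\mathrm{tp}(bc,d)$, so by Lemma 1.4 this type is $\bar q\restriction d$. $\square$ Claim 2.

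Let $b^*$ realize $\bar p\restriction(X\cup d)$. Since $b^*\equiv_Xb$, Claim 2 applies to $b^*$ as well, with the same $q$. So $bc\equiv_db^*c$ for all $c\in X$ that begin with $e$, which means that $b\equiv_{X\cup d}b^*$. Hence $b\downarrow_{\mathcal B'}X\cup d$. As $\mathcal B'\subseteq X$, Definition 2.1 gives $b\downarrow_Xd$. So $p$ is orthogonal to $\mathcal C$, a contradiction. $\square$

## 4. Decompositions of $s$-saturated models

We now recall the remaining notions from [HS1] and prove the theorem. Lemma 4.4 builds the generating sequence of [HS1] 5.8 and 5.9. Lemma 4.5 is the choice with which the proof of [HS1] Lemma 5.11 begins.

A *tree* $(P,\prec)$ has a root $r$, and each node has finitely many predecessors. The immediate predecessor of $t\ne r$ is $t^-$. Given models $\mathcal A_t$, $t\in P$, and $T\subseteq P$, we put $\mathcal A_T=\bigcup_{t\in T}\mathcal A_t$.

**4.1 Definition.** ([Sh2], [HS1]) Let $\mathcal A$ be $s$-saturated. An *$s$-free tree of $\mathcal A$* consists of a tree $P$, models $\mathcal A_t\subseteq\mathcal A$ for $t\in P$, and sequences $a_t\in\mathcal A$ for $t\ne r$, subject to three conditions.

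(i) $\mathcal A_r$ is $s$-primary over $\emptyset$, and for $t\ne r$, $\mathcal A_t$ is $s$-primary over $\mathcal A_{t^-}\cup a_t$.

(ii) If $u^-=t\ne r$, then $\mathrm{tp}(a_u,\mathcal A_t)$ is orthogonal to $\mathcal A_{t^-}$.

(iii) $\mathcal A_T\downarrow_{\mathcal A_u}\mathcal A_V$ whenever $u\in P$ and $T,V\subseteq P$ satisfy the following:

(a) $T$ is closed downwards and all its members are comparable with $u$,

(b) there are no $t\in T$ and $v\in V$ with $u\prec t\preceq v$.

An *$s$-decomposition* of $\mathcal A$ is a maximal $s$-free tree of $\mathcal A$. It is understood that $a_t\notin\mathcal A_{t^-}$, since otherwise no tree would be maximal.

**4.2 Definition.** ([HS1]) $\mathbf M$ has *$\lambda(\mathbf M)$-ndop* if the following holds. Let $\mathcal A_0,\mathcal A_1,\mathcal A_2$ be $s$-saturated with $\mathcal A_0\subseteq\mathcal A_1\cap\mathcal A_2$ and $\mathcal A_1\downarrow_{\mathcal A_0}\mathcal A_2$. Let $\mathcal A_3$ be $s$-primary over $\mathcal A_1\cup\mathcal A_2$. Then for no $a\notin\mathcal A_3$ is $\mathrm{tp}(a,\mathcal A_3)$ orthogonal to both $\mathcal A_1$ and $\mathcal A_2$.

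For the next two lemmas, fix an $s$-free tree of an $s$-saturated model $\mathcal A$. Enumerate $P=\{t_i\mid i<\alpha\}$ without repetitions so that $t_i\prec t_j$ implies $i<j$. Put $U_i=\bigcup_{j<i}\mathcal A_{t_j}$.

**4.3 Lemma.** *Let $t\in P$, $a\in\mathcal A-\mathcal A_P$ and $a\downarrow_{\mathcal A_t}\mathcal A_P$. Assume that either $t=r$ or $\mathrm{tp}(a,\mathcal A_t)$ is orthogonal to $\mathcal A_{t^-}$. Then the tree is not maximal.*

**Proof.** Add a new node $w$ with $w^-=t$. Let $a_w=a$ and let $\mathcal A_w\subseteq\mathcal A$ be $s$-primary over $\mathcal A_t\cup a$. By Lemma 2.6 (ii), $\mathcal A_w\downarrow_{\mathcal A_t}\mathcal A_P$.

Only Definition 4.1 (iii) needs checking. Let $u,T,V$ satisfy (a) and (b) in the larger tree. If $u=w$, then $\mathcal A_T\subseteq\mathcal A_u$ and we are done. So let $u\in P$. If $w\in V$, we add $t$ to $V$, which preserves (b). The old tree gives
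$$\mathcal A_{T\cap P}\downarrow_{\mathcal A_u}\mathcal A_{V\cap P}.$$
If $w\in T$, then $u\prec w$, and so $w\notin V$. Thus at most one of $T,V$ contains $w$, and that one also contains $t$. By Corollary 2.4 (i), we may add $\mathcal A_w$ to the corresponding side. $\square$

**4.4 Lemma.** *There is an increasing continuous chain of models $\mathcal B_i\subseteq\mathcal A$, $1\le i\le\alpha$, with $\mathcal B_1=\mathcal A_r$, such that*

*(i) $\mathcal B_i$ is $s$-primary over $U_i$,*

*(ii) for $1\le i<\alpha$, $\mathcal A_{t_i}\downarrow_{\mathcal A_{t_i^-}}\mathcal B_i$ and $\mathcal B_{i+1}$ is $s$-primary over $\mathcal B_i\cup\mathcal A_{t_i}$.*

**Proof.** Along with $\mathcal B_i$ we choose an $s$-construction $\sigma_i$ of $\mathcal B_i$ over $U_i$, each an initial segment of the later ones. Let $\sigma_1$ be empty.

Suppose that $\sigma_i$ is given and $i<\alpha$. Apply Definition 4.1 (iii) with $u=t_i^-$, $T=\{t\mid t\preceq t_i\}$ and $V=\{t_j\mid j<i\}$. This gives $\mathcal A_{t_i}\downarrow_{\mathcal A_{t_i^-}}U_i$. By Lemma 2.6 (ii), the independence in (ii) holds, and $\sigma_i$ is an $s$-construction of $\mathcal B_i\cup\mathcal A_{t_i}$ over $U_{i+1}$. Choose $\mathcal B_{i+1}\subseteq\mathcal A$ $s$-primary over $\mathcal B_i\cup\mathcal A_{t_i}$, and append its construction to $\sigma_i$.

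At a limit $\delta$ take unions. By Corollary 2.4 (ii), $\mathcal B_\delta$ is $s$-saturated. Each step of $\sigma_\delta$ meets the requirement of Definition 2.5 over $U_i$ for all large $i<\delta$, always with the same small set. So it meets the requirement over $U_\delta$. $\square$

**4.5 Lemma.** *Let $\mathcal B\subsetneq\mathcal A$ be models. Call $(a,e)$ a pair if $a$ is an element of $\mathcal A-\mathcal B$ and $e\in\mathcal B$. There is $q\in S(\emptyset)$, realized by a pair, such that for every pair $(a,e)$ realizing $q$, $\mathrm{tp}(a,\mathcal B)$ does not split strongly over $e$.*

**Proof.** Suppose that there is no such $q$. Let $q_0$ be the type of a pair with $e$ empty. Given $q_n$, choose a pair $(a,e)$ realizing it and $b,c\in\mathcal B$ witnessing that $\mathrm{tp}(a,\mathcal B)$ splits strongly over $e$. Let $q_{n+1}$ be the type of the pair $(a,ebc)$. These types increase, so by Lemma 1.1 their union is realized by some $a,b_0,c_0,b_1,c_1,\dots$. By homogeneity, this sequence contradicts superstability. $\square$

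**4.6 Theorem.** ([HS1] Theorem 5.13) *If $\mathbf M$ is superstable with $\lambda(\mathbf M)$-ndop, then every $s$-saturated model $\mathcal A$ is $s$-primary over $\mathcal A_P$ for every $s$-decomposition $(P,(a_t),(\mathcal A_t))$ of $\mathcal A$.*

**Proof.** Take the chain of Lemma 4.4 and put $\mathcal B=\mathcal B_\alpha$. Since $\mathcal B$ is $s$-primary over $\mathcal A_P$, it suffices to prove $\mathcal B=\mathcal A$.

Suppose $\mathcal B\ne\mathcal A$, and take $q$ from Lemma 4.5. Call a model $\mathcal C\subseteq\mathcal B$ *good* if some pair $(a,e)$ realizing $q$ has $e\in\mathcal C$. Lemmas 2.2 (ii) and 3.2 give the following.

$(*)$ Let $(a,e)$ be a pair realizing $q$, and let $\mathcal B'\subseteq\mathcal B$ be $s$-saturated with $e\in\mathcal B'$. Then $a\downarrow_{\mathcal B'}\mathcal B$, and $\mathrm{tp}(a,\mathcal B')$ is orthogonal to every $s$-saturated $\mathcal C\subseteq\mathcal B'$ that is not good.

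The model $\mathcal B$ is good. Since the sequences $e$ are finite and the chain is continuous, its first good member has the form $\mathcal B_{i+1}$. Put $t=t_i$.

**Claim.** $\mathcal A_t$ is good.

**Proof.** If $i=0$, then $\mathcal A_t=\mathcal B_1$. Otherwise $\mathcal B_i$ is not good. If $\mathcal A_t$ were not good either, then $(*)$ would give $a\notin\mathcal B_{i+1}$ such that $\mathrm{tp}(a,\mathcal B_{i+1})$ is orthogonal to both $\mathcal B_i$ and $\mathcal A_t$. By Lemma 4.4 (ii), this contradicts ndop. $\square$ Claim.

So let $(a,e)$ be a pair realizing $q$ with $e\in\mathcal A_t$. By $(*)$, $a\downarrow_{\mathcal A_t}\mathcal B$. If $t\ne r$, then $\mathcal A_{t^-}\subseteq\mathcal B_i$ is not good, so by $(*)$, $\mathrm{tp}(a,\mathcal A_t)$ is orthogonal to $\mathcal A_{t^-}$. By Lemma 4.3 the tree is not maximal, a contradiction. $\square$

Notice that the chain can be built inside any $s$-saturated $\mathcal A'$ with $\mathcal A_P\subseteq\mathcal A'\subseteq\mathcal A$, and the proof then gives $\mathcal A'=\mathcal A$. So we also recover the minimality of $\mathcal A$ over its decompositions, as in [HS2] Theorem 2.2.
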